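# Collisions of Spinning Particles on Arbitrary Orbits near a Kerr–Sen Black Hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bañados–Silk–West effect for spinning particles is known for equatorial orbits with the spin normal to the orbital plane. We remove both restrictions, without linearizing the Mathisson–Papapetrou–Dixon equations. For causal worldlines and spins below an explicit threshold, we determine the center-of-mass energy, up to constant factors, for particles that fall toward an extremal or nearly extremal horizon. The proof uses only the near-horizon geometry. For the Kerr–Sen black hole, including Kerr, and small spin, we also classify all unbound and marginally bound critical orbits. We find the exact belt of latitudes on which particles from infinity collide with unbounded energy, and show that spin widens it at first order. Near extremality the largest energy is of order $(r_+-r_-)^{-1/2}$. Finally, we prove that the equatorial critical-spin divergence is superluminal everywhere outside a Kerr–Sen horizon, which had only been indicated numerically.

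## 1 Introduction

In 2009 Bañados, Silk and West (BSW) [1] found that two geodesic particles can collide near an extremal Kerr horizon with unbounded center-of-mass energy $E_{cm}$. Close to extremality the largest energy scales as $(1-a)^{-1/4}$ [2], where we set the black hole mass $M=1$ throughout. Using Carter's constant, Harada and Kimura [3] treated general geodesics. For particles falling from rest they showed that the effect occurs on the belt $\cot^2\theta\le1/2$. Zaslavskii [4] considered non-equatorial geodesics near general rotating horizons.

A spinning particle obeys the Mathisson–Papapetrou–Dixon (MPD) equations [5]. Its collisions were studied for Kerr in [6] and for Kerr–Newman in [7]. For the extremal Kerr–Sen black hole, An, Peng, Liu and Feng [8] found divergences at the critical angular momentum and the critical spin
$$j_c=2,\qquad s_c=a^{1/2}(2-a)^{3/2}.\tag{1.1}$$
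The most general result known to us is that of Jiang and Gao [9]. They derived the critical relation $e=\Omega j$ for a general rotating metric, where $e$ and $j$ are the energy and total angular momentum per unit mass and $\Omega$ is the angular velocity of the horizon. They also showed that the critical spin is superluminal on the horizon, and gave numerical evidence for the same outside a Kerr–Sen horizon. Energy extraction was studied in [10, 11].

All of [6–11] assume equatorial motion and aligned or anti-aligned spin, so that $e$ and $j$ determine the orbit. In general they do not. The spin precesses, Carter's constant is lost, and the motion can be chaotic [12]. This paper treats the general case, with the following results.

1. For arbitrary orbits and spin directions,
$$E_{cm}^2-m_1^2-m_2^2\asymp m_1m_2\left(\frac{X_1}{X_2}+\frac{X_2}{X_1}\right),\qquad X_i\asymp|e_i-\Omega j_i|+r-r_-.\tag{1.2}$$
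Here $\asymp$ means equality up to factors bounded above and below. For Kerr–Sen this holds for causal worldlines with spin $s<s_c/(3-a)$.

2. For small spin, the divergence is realized by particles from infinity, and no tuning is needed besides $e=\Omega j$. It occurs exactly on an algebraically defined belt. For $e=1$ the belt is
$$\cot^2\theta\le\frac a2+\frac s4\sqrt{2a+16(1+a)^2}+O(s^2).\tag{1.3}$$

3. The numerical observation of [9] on the critical spin holds for every Kerr–Sen black hole.

Two known ideas enter the proofs. The first is the $SL(2,\mathbb R)$ symmetry of the near-horizon throat [13, 14], which has been used to study geodesics and their collisions [15–17]. The second is that the MPD equations along a given curve are linear, being dual to Killing transport (see, e.g., [18]). Our main step is to show that the throat charges control the whole momentum of a spinning particle, although they do not integrate its motion.

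Section 2 reviews the geometry and Section 3 studies motion in the throat. Section 4 proves (1.2). Section 5 decides which collisions actually take place, and Section 6 concludes.

## 2 Review of the Kerr–Sen black hole and its throat

Put $b=Q^2/2\in[0,1)$ and $a\le1-b$. The Einstein-frame metric [19] is
$$g=-\frac\Delta\Sigma(dt-a\sin^2\theta\,d\phi)^2+\frac\Sigma\Delta dr^2+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}(R\,d\phi-a\,dt)^2,\tag{2.1}$$
where $R=r^2+2br+a^2$, $\Delta=R-2r$ and $\Sigma=R-a^2\sin^2\theta$. The Kerr metric is $b=0$.

We fix $b$ and write $x=r-r_+$ and $\epsilon=r_+-r_-$. Then $\Delta=x(x+\epsilon)$ and $a^2=(1-b)^2-\epsilon^2/4$. A subscript $+$ denotes a value at $r_+$, so $\Omega=a/R_+$. Define ingoing corotating coordinates by
$$R_+dw=dt+R\,dr/\Delta,\qquad d\psi=d\phi+a\,dr/\Delta-a\,dw.$$
With $\varpi=\Sigma_+dw-a\sin^2\theta\,d\psi$, the metric becomes
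$$g=-\frac\Delta\Sigma\varpi^2+2\varpi\,dx+\Sigma\,d\theta^2+\frac{\sin^2\theta}\Sigma\big[R\,d\psi+ax(x+\epsilon+2)\,dw\big]^2.\tag{2.2}$$

To view the geometry *at scale* $\lambda$, set
$$z=x/\lambda,\qquad\zeta=\lambda w,\qquad\kappa=\epsilon/2\lambda,\qquad y=z+\kappa.$$
On the *strip* $0\le z\le1$, uniformly for $0\le\kappa\le1$, we have
$$g=\bar g_\kappa+O(\lambda)\quad\text{in }C^2,\tag{2.3}$$
where the throat metric is
$$\bar g_\kappa=\Gamma\big[-(y^2-\kappa^2)d\zeta^2+2d\zeta\,dz+d\theta^2\big]+\rho^2(d\psi+kz\,d\zeta)^2.\tag{2.4}$$
For Kerr–Sen, with $a$ at its extremal value $1-b$,
$$\Gamma=a(2-a\sin^2\theta),\qquad\rho=\frac{2a\sin\theta}{\sqrt\Gamma},\qquad k=1.\tag{2.5}$$

Sections 3 and 4 use only (2.3), (2.4) and the Killing vectors $\partial_w$ and $\partial_\psi$. They therefore apply to any family of black holes with this standard near-horizon limit [14], for any constant $k$ and any $\Gamma(\theta)>0$, $\rho(\theta)$ that make (2.4) smooth on the sphere.

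The spin threshold is defined by
$$\frac1{s_*}=\max_\theta\big(W+\Gamma^{-1/2}\big),\qquad W^2=W_2^2+W_3^2,\quad W_2=\frac{\partial_\theta\Gamma}{2\Gamma^{3/2}},\quad W_3=\frac{k\rho}{2\Gamma}.\tag{2.6}$$
For Kerr–Sen, $W^2=a^2\sin^2\theta\,(1+a^2\cos^2\theta)/\Gamma^3$. Both terms in the maximum are largest on the equator, where $W=1/s_c$. Hence
$$s_*=\frac{s_c}{3-a}.\tag{2.7}$$
For Kerr, $s_*=1/2$. This covers the whole range of signed spins, $-0.2709<s<0.4499$, for which an equatorial critical particle from infinity stays timelike [10].

## 3 Motion of a spinning particle in the throat

Let $u^a$ and $S^{ab}$ be the momentum and the spin tensor per unit mass, and let $v^a$ be the tangent to the worldline. The MPD equations are
$$\nabla_vu^a=-\tfrac12R^a{}_{bcd}v^bS^{cd},\qquad\nabla_vS^{ab}=u^av^b-u^bv^a.\tag{3.1}$$
A *state* is a pair $(u,S)$ with $u$ future-directed, $u^au_a=-1$ and $S^{ab}u_b=0$. Its spin $s\ge0$, defined by $2s^2=S^{ab}S_{ab}$, is conserved. We call an orbit *causal* if $v$ is future-directed and timelike or null. All orbits lie outside the horizon.

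For small spin we choose the parameter $\tau$ so that $u^av_a=-1$. Then [9, 10]
$$v^a=u^a+\frac{2S^{ab}R_{bcde}u^cS^{de}}{4+R_{bcde}S^{bc}S^{de}}.\tag{3.2}$$
A Killing vector $\xi$ gives the charge
$$\mathcal Q[\xi]=u^a\xi_a+\tfrac12S^{ab}\nabla_a\xi_b,\tag{3.3}$$
which (3.1) conserves along any curve. We put
$$j=\mathcal Q[\partial_\psi],\qquad h=-\mathcal Q[\partial_w]=R_+(e-\Omega j),\qquad H=h/\lambda.$$
A particle is *critical* if $h=0$.

**The throat charges.** For the metric (2.4), let $\alpha=\frac12(y^2-\kappa^2)d\zeta-dz$. An orthonormal coframe is given by
$$\omega^0+\omega^1=\sqrt\Gamma\,d\zeta,\quad\omega^0-\omega^1=2\sqrt\Gamma\,\alpha,\quad\omega^2=\sqrt\Gamma\,d\theta,\quad\omega^3=\rho(d\psi+kz\,d\zeta).$$
The forms $d\zeta$ and $\alpha$ are null, and
$$\mu^2:=1+(u^2)^2+(u^3)^2=2\Gamma\,u^\zeta\alpha(u).\tag{3.4}$$
Each solution $A(\zeta)$ of $A'''=\kappa^2A'$ gives a Killing vector
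$$\xi_A=A\,\partial_\zeta-(yA'+A'')\partial_z+k(A'+\kappa A)\partial_\psi.$$
With $F=yA+A'$ and $B=\frac12(y^2-\kappa^2)A+yA'+A''$, one has
$$\xi_A^\flat=-\Gamma(A\alpha+B\,d\zeta)+kF\,\partial_\psi^\flat,\qquad dF=-A\alpha+B\,d\zeta,\qquad\Gamma\,d(A\alpha+B\,d\zeta)=-2F\,\omega^0\wedge\omega^1,$$
where $\partial_\psi^\flat=\rho\,\omega^3$. Substitution in (3.3) gives $\mathcal Q[\xi_A]=Ff-Al-Bn$, with
$$\begin{aligned}f&=kj+S^{01},\\ n&=\Gamma u^\zeta-\tfrac12S(d\zeta,\,d\Gamma+k\rho\,\omega^3),\\ l&=\Gamma\alpha(u)-\tfrac12S(\alpha,\,d\Gamma-k\rho\,\omega^3).\end{aligned}\tag{3.5}$$
Here $S(\beta,\beta')=S^{ab}\beta_a\beta'_b$. Equivalently, $\mathcal Q[\xi_A]=-A\hat H+A'D-A''n$, where
$$D=f-yn,\qquad\hat H=H-k\kappa j=l+\tfrac12(y^2-\kappa^2)n-yf.\tag{3.6}$$
Conservation for every $A$ means
$$\dot n=D\,\dot\zeta,\qquad\dot D=(\hat H+\kappa^2n)\dot\zeta.\tag{3.7}$$
These are the virial identities of conformal mechanics [20], and here they are exact in the spin. They conserve the Casimir
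$$\mathcal K=D^2-\kappa^2n^2-2\hat Hn=f^2-2ln.\tag{3.8}$$

Let $\|u\|_\lambda$, or simply $\|u\|$, be $|u^\zeta|+|u^z|$ plus the round-sphere norm of the angular components of $u$. From now on $s\le\bar s<s_*$. The letters $c,C$ denote positive constants that do not depend on the orbit or the scale.

**Lemma 1.** *For throat states on the strip:*

*(a) $n\asymp u^\zeta>0$, $\;l\asymp\alpha(u)>0$, and $n+l\asymp\|u\|$.*

*(b) $\mu+|f|\le C\big(|j|+\sqrt{\max(-\mathcal K,0)}\big)$, and $\|u\|\le C(|H|+|j|+n+|D|)$.*

*(c) If $\kappa=0$ and $z=1$, then $H+kj\ge c\|u\|$.*

*Proof.* In the rest frame of $u$, the tensor $S$ is a spatial two-form of norm $s$. Suppose $\beta$ is null and $\beta'$ is orthogonal to it. Adding a multiple of $\beta$ to $\beta'$ changes neither $|\beta'|$ nor $S(\beta,\beta')$, so we may assume $\beta'(u)=0$. This shows $|S(\beta,\beta')|\le s|\beta(u)||\beta'|$. Since $|d\Gamma\pm k\rho\,\omega^3|=2\Gamma W$,
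$$\left|\frac n{\Gamma u^\zeta}-1\right|\le sW,\qquad\left|\frac l{\Gamma\alpha(u)}-1\right|\le sW.\tag{3.9}$$
Together with (3.4), this proves (a).

A boost in the $01$-plane preserves $S^{01}$ and $\mu$, and can be used to set $u^1=0$. The part of $\omega^0$ orthogonal to $u$ then has norm $\sqrt{\mu^2-1}$. Thus $|S^{01}|\le s\mu$, and
$$\sqrt\Gamma(1-sW)\mu\le\sqrt{2ln}=\sqrt{f^2-\mathcal K}\le|kj|+s\mu+\sqrt{\max(-\mathcal K,0)}.$$
By (2.6), $\sqrt\Gamma(1-sW)-s\ge\sqrt\Gamma(1-s/s_*)$. This bounds $\mu$ and hence $f$. The first expression in (3.8) bounds $\mathcal K$, and (3.6) then bounds $l$. This proves (b).

For (c), note that $\Gamma(\alpha(u)+u^\zeta/2)\ge\sqrt\Gamma\mu$ by (3.4). Therefore
$$H+kj=l+\tfrac12n-S^{01}\ge(1-s/s_*)\,\Gamma\big(\alpha(u)+\tfrac12u^\zeta\big).\qquad\square$$

Inequality (3.9) also explains the critical spin of [8]. The value $s_c=1/\max W$ is where the spin term can first cancel the orbital term in $n$ or $l$.

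**Return to the black hole.** We identify a state of $g$ with a state of $\bar g_\kappa$ through a linear isometry of tangent spaces within $O(\lambda)$ of the identity. This defines $n,l,f,D,\mathcal K$ for states of $g$. The throat values of $H$ and $j$ differ from the true ones by $O(\lambda)\|u\|$.

Absorbing these errors, and the $O(\kappa)\|u\|$ error in Lemma 1(c), we obtain $\kappa_0\in(0,1]$ and $\lambda_0>0$ such that
$$\|u\|_x\le C(h/x+kj)\qquad\text{for}\quad\epsilon/2\kappa_0\le x\le\lambda_0.\tag{3.10}$$
The second bound in Lemma 1(b) likewise holds with the true $H$ and $j$ when $\lambda\le\lambda_0$.

**Lemma 2.** *Let a causal orbit of $g$ start at $\zeta=0$ with $\|u\|=U$, and remain in the strip with $\zeta\le T$. Let $N(\zeta)$ solve $N''=\kappa^2N+\hat H$, with the initial values of $(n,D)$ as data. If $\lambda$ is small enough, depending on $T$, then*
$$\|u\|\le C_TU,\qquad|n-N|+|D-N'|\le C_T\lambda U,\qquad|\mathcal K-\mathcal K_{\rm initial}|\le C_T\lambda U^2.\tag{3.11}$$
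*At every value of $\zeta$ that the orbit reaches,*
$$N\ge-C_T\lambda U,\qquad N'+\kappa N\le CU,\tag{3.12}$$
*where $C$ does not depend on $T$.*

*Proof.* The function $2\zeta-z$ has uniformly timelike gradient on the strip. Used as a parameter, it ranges over an interval of length at most $2T+1$, and the causal tangent has bounded components. Along the given curve, (3.1) is then a linear system for $(u,S)$ with bounded coefficients. The initial components of $S$ are $O(U)$, so Gronwall's inequality gives the first bound.

By (2.3), the coefficients of this system differ by $O(\lambda)$ from those for $\bar g_\kappa$. Each of three basis charges $\mathcal Q[\xi_A]$ therefore changes by at most $C_T\lambda U$. This gives the rest of (3.11).

Finally, $n>0$ and $D+\kappa n\le D+yn=f$. Lemma 1(b) and (3.11) give $f\le CU$ for small $\lambda$, and (3.12) follows. $\square$

**Lemma 3.** *For each $c_0>0$ there is a $T$ such that, for small $\lambda$, a causal orbit with $\hat H\ge c_0U$ cannot remain in the strip until $\zeta=T$.*

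*Proof.* Otherwise (3.12) gives $N''\ge c_0U/2$ on $[0,T]$. Hence $N'(T)\ge(c_0T/2-C)U$, which contradicts (3.12) for large $T$. $\square$

## 4 Collision of spinning particles near the horizon

As in [8], we define the center-of-mass energy through the momenta:
$$E_{cm}^2=m_1^2+m_2^2+2m_1m_2\gamma_{12},\qquad\gamma_{12}=-g_{ab}u_1^au_2^b.$$

**Theorem 1.** *Fix $\bar s<s_*$ and $L>0$. There are $x_0,\epsilon_0,C>0$ with the following property for $0\le\epsilon\le\epsilon_0$. Let two causal orbits with $s_i\le\bar s$ and $|h_i|,|j_i|\le L$ arrive from $x\ge x_0$ and meet at $0<x\le x_0$. Then*
$$\frac1C\left(\frac{X_1}{X_2}+\frac{X_2}{X_1}\right)\le\gamma_{12}\le C\left(\frac{X_1}{X_2}+\frac{X_2}{X_1}\right),\qquad X_i=|h_i|+x+\epsilon.\tag{4.1}$$

The inclinations, the spin directions and the number of radial turning points are arbitrary.

*Proof.* Put $\delta=1/(1+2|k|L)$ and $\epsilon_0=2\kappa_0x_0$, where $x_0\le\lambda_0$ will be chosen small. For one of the particles define
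$$\lambda=\max\big\{x,\ \epsilon/2\kappa_0,\ \min(\delta|h|,x_0)\big\}\le x_0.$$
Once $x_0$ is fixed, $\lambda\asymp X$. We claim that at the collision
$$\|u\|_\lambda\le C.\tag{4.2}$$

If $\lambda=x$, this follows from (3.10). Otherwise, go back to the last point of the orbit with $x=\lambda$ and set $\zeta=0$ there. From that point to the collision the orbit stays in the strip. By (3.10) its initial norm satisfies $U\le C(H+kj)$. There are two cases.

*Case 1: $\lambda=\min(\delta|h|,x_0)$.* Then $|H|\ge1/\delta\ge2|kj|$. Since $H+kj>0$, we get $H>0$ and $\hat H\ge H/2\ge c_0U$, with $c_0$ independent of $x_0$. Take $T$ from Lemma 3, and then take $x_0$ small. The collision occurs before $\zeta=T$, so $\|u\|\le C_TU\le CH$. Since $H\le\max(1/\delta,L/x_0)$, the claim follows.

*Case 2: $\lambda=\epsilon/2\kappa_0>\min(\delta|h|,x_0)$.* Now $\kappa=\kappa_0$ and $|H|\le1/\delta$, and $U$ is bounded independently of $x_0$. The orbit may stay in the strip for an arbitrarily long time, so we must show that the errors in Lemma 2 do not accumulate.

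Choose $U_0\ge1$ above this bound on $U$. By Lemma 1(b) we can take $U_0$ so large that
$$|n+\hat H/\kappa^2|+|D|\le1\quad\Longrightarrow\quad\|u\|\le U_0.\tag{4.3}$$
Suppose that $\|u\|\le U_0$ at $\zeta=0$ and that the orbit stays in the strip until $\zeta=2T$. Write
$$N=-\hat H/\kappa^2+c_+\exp(\kappa\zeta)+c_-\exp(-\kappa\zeta),\qquad|c_\pm|\le CU_0.$$
For small $\lambda$, the two inequalities (3.12) at $\zeta=2T$ bound $c_+$ from below and from above:
$$|c_+|\exp(2\kappa T)\le CU_0.$$
When the orbit first reaches $\zeta=T$, the sum in (4.3) is therefore at most $CU_0\exp(-\kappa T)+C_{2T}\lambda U_0$. Choose $T$ large and then $x_0$ small, so that this is at most $1$. Then $\|u\|\le U_0$ again at $\zeta=T$.

We restart there and repeat. The last piece of the orbit lasts less than $2T$, and Lemma 2 gives (4.2).

Now label the particles so that $\lambda_1\le\lambda_2$. At scale $\lambda_2$, the vector $u_2$ lies in a compact set of unit timelike vectors. Hence $\gamma_{12}\asymp\|u_1\|_{\lambda_2}$. By the definition of the norm,
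$$\lambda_2|u_1^w|\le\|u_1\|_{\lambda_2}\le\frac{\lambda_2}{\lambda_1}\|u_1\|_{\lambda_1}.$$
The right side gives the upper bound in (4.1). Equations (3.4) and (4.2) give $\lambda_1u_1^w\ge c-C\lambda_1$, which proves the lower bound when $\lambda_1$ is small. If $\lambda_1$ is bounded below, then $\lambda_2/\lambda_1$ is bounded and $\gamma_{12}\ge1$ suffices. $\square$

At an extremal horizon, for fixed $h_1$ and $h_2$, the energy thus diverges as $x\to0$ if and only if exactly one particle is critical. In that case $E_{cm}\asymp x^{-1/2}$.

**Remark.** For sufficiently small $s$, causality in $x\le x_0$ is automatic. As long as the orbit is causal, (4.2) holds at a scale at which the curvature is bounded. Then (3.2) gives $\|v-u\|_\lambda\le Cs^2$, so $v$ stays uniformly inside the light cone and the argument continues. For the same reason, (4.1) then also holds for the definition of $E_{cm}$ through unit tangents that is preferred in [9].

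The Casimir determines where the divergence can occur. Define the *belt*
$$\mathcal B(s,j)=\{\theta:\ \bar g_0\text{ has a state at }\theta\text{ with spin }s,\text{ angular momentum }j\text{ and }\mathcal K\ge0\}.\tag{4.4}$$
This is an algebraic condition on the state, since (3.3), (3.5) and (3.8) give
$$\begin{aligned}j&=\rho u^3+\Gamma^{-1/2}(\partial_\theta\rho)\,S^{23}-\rho W_3S^{01},\\ \mathcal K&=(kj+S^{01})^2-\Gamma\big[(u^0-W_2S^{02}-W_3S^{13})^2-(u^1-W_2S^{12}-W_3S^{03})^2\big].\end{aligned}\tag{4.5}$$
Both expressions are invariant under boosts in the $01$-plane.

As a check, take an aligned state on the Kerr equator with $j=2e$. Then (4.5) gives $(1+s)^2\mathcal K=3e^2(1+2s)-(1-s^2)^2$. This is the expression under the square root in the critical radial momentum of [10].

**Theorem 2.** *Let $\epsilon=0$. Consider a sequence of collisions as in Theorem 1, with $\gamma_{12}\to\infty$ and $X_1\le X_2$. If $(\theta,s_1,j_1)\to(\theta_\infty,s,j)$, then $\theta_\infty\in\mathcal B(s,j)$.*

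*Proof.* By (4.1), $X_1\to0$. We drop the label $1$ and fix $\Lambda\ge1$.

If $x\ge\Lambda h$, work at scale $X$. Then $H\le1/\Lambda$, and (4.2) gives
$$\mathcal K\ge-2Hn-o(1)\ge-C/\Lambda-o(1).$$
If $x<\Lambda h$, the same inequality holds at the last point with $x=\Lambda h$, at scale $\lambda=\Lambda h$. There $H=1/\Lambda$ and $U\le C$. By Lemmas 3 and 2, $\mathcal K$ changes by $o(1)$ between that point and the collision.

In both cases $\mu$ is bounded at the collision, by Lemma 1(b). After a boost that sets $u^1=0$, the states therefore lie in a compact set independent of $\Lambda$. Taking a limit along the sequence and then letting $\Lambda\to\infty$ gives the state required in (4.4). $\square$

## 5 Can particles from infinity produce these collisions?

We now specialize to Kerr–Sen. The theorems above do not guarantee that a precessing critical particle ever reaches the horizon, and no radial effective potential is available. We use a monotone function instead.

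**Theorem 3.** *Fix $b\in[0,1)$ and $e\ge1$. There is an $s_0>0$ such that the following holds for particles with energy $e$ and spin $s\le s_0$, of any direction.*

*(i) Let $\epsilon=0$. Every critical orbit is timelike and exists for all $\tau$. The function $D$ defined in (5.3) decreases strictly along it. If $D\ge0$ at some point, the orbit came from infinity. In the future it approaches the horizon if $D$ stays positive, and escapes to infinity otherwise. The orbits from infinity to the horizon contain a nonempty open subset of the critical states.*

*(ii) Let $\epsilon=0$. Collisions of particles from infinity with $\gamma_{12}\to\infty$ accumulate exactly at the points of the horizon with $\theta\in\mathcal B(s,2e)$. This set is an interval symmetric about the equator, with edge given by (5.8).*

*(iii) For small $\epsilon>0$, the supremum of $\gamma_{12}$ over collisions of particles from infinity is $\asymp1/\epsilon$.*

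The next four subsections contain the proof.

### 5.1 Motion away from the horizon

Let $\gamma$ be the Lorentz factor of $u$ relative to the zero-angular-momentum observer, whose lapse is $N_{\rm Z}$ and whose angular velocity is $\Omega_{\rm Z}$. Outside any fixed radius larger than $r_+$, (3.3) gives
$$e-\Omega_{\rm Z}j=N_{\rm Z}\gamma+O(s\gamma).$$
Hence $\gamma\le C(e+|j|)$ there for small $s$. At large radii the charge of $\partial_t$ alone gives $\gamma\le Ce$. Every orbit that crosses a fixed large radius therefore has $|j|,|h|\le L(e)$.

So for small $s$, orbits from infinity are timelike. Their collisions have bounded $\gamma_{12}$ in $x\ge x_0$ and obey Theorem 1 in $x\le x_0$. This proves the upper bound in (iii). With Theorem 2, it also proves that the accumulation points in (ii) lie in the belt.

Next consider a geodesic with $\epsilon=0$. Let $u_x$ be the covariant component in the coordinates (2.2). The separated Hamilton equations are
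$$\Sigma\dot x=x^2u_x-h-ex(x+2),\qquad\Sigma\dot u_x=-xu_x^2+(x+1)(2eu_x-1).\tag{5.1}$$
For $D=e(x+2)-xu_x$ they give
$$\Sigma\dot x=-xD-h,\qquad\Sigma\dot D=h(u_x-e)-x\big[(e^2-1)x+2e^2-1\big].\tag{5.2}$$
Carter's constant does not appear in (5.2), which is why these identities remain useful with spin.

For $x\ge1$ and bounded $j$, the spin force and $v-u$ are $O(s/x^3)$. The spin terms in $e$ and $j$ are $O(s/x^2)$ and $O(s)$ respectively. Thus, with spin and with small $\epsilon\ge0$, both equations (5.2) hold there up to errors $O(s+\epsilon x)$.

It follows that, for sufficiently large $x$ and $D\ge1$, we have $\dot D<0$ and $\Sigma\dot x\le-x/2$. These conditions persist toward the past. Consequently:

> $(*)$ An orbit with $D\ge1$ at a sufficiently large radius came from infinity.

This criterion supplies a noncritical partner for each collision. Take the ingoing geodesics with $j=0$ and $u_\theta^2=a^2(e^2-1)\cos^2\theta$. They pass through every point, are regular at the horizon, and satisfy
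$$(\Sigma\dot r)^2=e^2R^2-\Delta(r^2+2br+a^2e^2)\ge2e^2rR.$$
In particular $D\to\infty$ toward the past.

At a near-horizon point away from the poles, give such a state a small spin and adjust $u$ by $O(s)$ to keep its energy equal to $e$. Continuous dependence on a compact part of the orbit, followed by $(*)$, shows that the new orbit also came from infinity. It has $h=R_+e+O(s)$, and so $X\asymp1$.

### 5.2 Critical angular momentum

For $0<x\le1$, describe a state by its components at the running scale $\lambda=x$, that is, in the frame made of $x^{-1}\partial_w$, $x\partial_x$ and vectors on the sphere. By (2.2), the metric coefficients and the commutators of this frame are smooth in $x$ and $\kappa=\epsilon/2x$ down to $x=\kappa=0$. The same is true of $h/x$, $j$, $xu_x$ and, for bounded states and small $s$, the equations of motion. The boundary $x=\kappa=0$ is invariant and carries the flow of $\bar g_0$. This is a blow-up in the manner of McGehee [21].

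On that boundary, $j=2e$ and $xu_x=\Gamma xu^w$. By (3.5) and (3.6), the throat function $D$ equals $2e-xu_x+\ell(S)$, where $\ell$ is linear in the frame components of $S$. We extend it to the exterior as
$$D=e(x+2)-xu_x+\chi(x)\,\ell(S),\tag{5.3}$$
where $\chi$ is smooth, equal to $1$ near $x=0$, and zero for $x\ge1$.

Let $\epsilon=0$. Critical states are uniformly bounded, by (3.10) and Section 5.1. For small $s$ their orbits are therefore timelike and satisfy $|\dot x|\le C\min(x,1)$, so they exist for all $\tau$.

Consider the smooth function of the state
$$\Sigma\dot D-h(u_x-e)+x\big[(e^2-1)x+2e^2-1\big]-\Gamma\,\frac hx\,x(v^w-u^w).$$
It vanishes for $S=0$ by (5.2), and at $x=0$ by (3.7). Hence it is $O(sx)$ on bounded sets. Combining this with the estimate for $x\ge1$, we find on every critical orbit, for small $s$,
$$\Sigma\dot D=-x\big[(e^2-1)x+2e^2-1+O(s)\big]\le-x/2.\tag{5.4}$$

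We also need to relate the sign of $D$ to the radial motion, including when $|D|$ is smaller than the spin. Let $\nu$ be the expression for $n$ in (3.5), evaluated on the components at scale $x$. Then $\nu/x$ is the corresponding quantity at a fixed scale. The identities (3.7) hold on the boundary. By smoothness, critical orbits with $x$ and $\epsilon/x$ small therefore satisfy
$$\frac d{d\tau}\ln\frac\nu x=\frac{x\dot w}{\nu}\,D+O\!\left(x+\frac\epsilon x\right),\qquad\dot D=O\!\left(x+\frac\epsilon x\right).\tag{5.5}$$
Here $\nu\asymp x\dot w\asymp1$, by (3.4), (3.10) and Lemma 1(a).

We can now classify the orbits for $\epsilon=0$. Fix either time direction.

- If $D$ is unbounded, then $|D|\to\infty$ by monotonicity. Since $|D|\le C(1+x)$, we have $x\to\infty$.
- If $D$ is bounded, then $\int(x/\Sigma)\,d\tau$ converges by (5.4). The integrand has bounded derivative, so it tends to zero. The alternative $x\to\infty$ would make the integral diverge, because $x\le C(1+|\tau|)$. Hence $x\to0$.

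If $x\to0$ in the future, the first equation (5.5) forces $\lim D\ge0$, so $D>0$ at all times. If $x\to0$ in the past, it forces $D<0$ at all times. This proves the classification in (i).

Finally we give a sufficient condition for capture, valid for $\epsilon\ge0$. There is a small constant $c_1$ such that:

> $(**)$ If a critical orbit has $D=D_0>0$ at a point with $\epsilon/(c_1D_0^2)<x<\min(1,c_1D_0^2)$, then it descends to $x=\epsilon/(c_1D_0^2)$. For $\epsilon=0$ it approaches the horizon.

To see this, note that $D_0$ is bounded. As long as $D\ge D_0/2$ and $\epsilon/(c_1D_0^2)\le x\le Cc_1D_0^2$, the errors in (5.5) are much smaller than $D_0$. So $\nu/x$ grows exponentially at a rate at least $cD_0$. This preserves the upper bound on $x$ and gives
$$\int(x+\epsilon/x)\,d\tau\le Cc_1D_0.$$
For small $c_1$, the second equation (5.5) then keeps $D$ above $3D_0/4$. The exponential growth continues until the stated radius is reached, which proves $(**)$.

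### 5.3 The collision belt

Consider throat states with $j=2e$ and $\mathcal K\ge0$, boosted so that $u^1=0$. They are bounded by Lemma 1(b). The first equation (4.5) then keeps $\rho$ away from zero and determines $u^3=p+O(s)$, where $p=2e/\rho$.

Let $\boldsymbol\sigma$ be the rest-frame spin vector, with $|\boldsymbol\sigma|=s$. As a function of $\theta$ and $u^2$, and together with its first derivatives,
$$\mathcal K=\mathcal K_0(\theta)-\Gamma(u^2)^2+O(s),\qquad\mathcal K_0=4e^2-a(2-a\sin^2\theta)-\frac{e^2(2-a\sin^2\theta)^2}{\sin^2\theta}.\tag{5.6}$$
On $(0,\pi/2)$ the function $\mathcal K_0$ has positive derivative. It rises from $-\infty$ to $\mathcal K_0(\pi/2)\ge2a$, so it has one simple zero. Near that zero, $\mathcal K\ge0$ requires small $u^2$, and there $\partial_\theta\mathcal K>0$. Hence for small $s$ the belt is an interval $[\theta_s,\pi-\theta_s]$, and every interior point admits a state with $\mathcal K>0$.

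Take such a state, at $z=1$. It has $f=2e+O(s)>0$. A boost of rapidity $\beta$ multiplies $n$ by $\exp\beta$ and $l$ by $\exp(-\beta)$, and fixes $f$ and $j$. Choose the boost so that $n=f-\sqrt{\mathcal K}$. Then (3.6) and (3.8) give
$$H=0,\qquad D=\sqrt{\mathcal K}>0,\qquad\partial H/\partial\beta=-D\ne0.$$
Also $\partial j/\partial u^3\ne0$ for small $s$. By the implicit function theorem, this boundary state continues to critical states of the black hole for all small $x$ and $\epsilon/x$. These have energy $e$, the same latitude, and $D$ close to $\sqrt{\mathcal K}$.

For $\epsilon=0$, these orbits came from infinity by Section 5.2 and approach the horizon by $(**)$. The hypotheses of $(**)$ are open conditions, which completes (i). At $\theta=\pi/2$ and $u^2=0$ the construction works for every direction of $\boldsymbol\sigma$.

A collision with the partner of Section 5.1 has $\gamma_{12}\asymp1/x$ by Theorem 1. So every interior point of the belt is an accumulation point. The set of accumulation points is closed, so it includes the two edges.

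To locate the edge, expand (4.5) at $u^1=u^2=0$. With $\gamma_0=\sqrt{1+p^2}$, the spin components to first order are
$$S^{01}=-p\sigma_1,\quad S^{13}=\gamma_0\sigma_1,\quad S^{02}=-p\sigma_2,\quad S^{23}=\gamma_0\sigma_2,\quad S^{12}=\sigma_3,\quad S^{03}=0.$$
The constraint on $j$ gives $u^3=p-W_3p\sigma_1-\Gamma^{-1/2}\gamma_0\sigma_2\,\partial_\theta\ln\rho+O(s^2)$. Therefore
$$\mathcal K=\mathcal K_0+\rho\,\sigma_1+2\sqrt\Gamma\,p\gamma_0\,\sigma_2\,\partial_\theta\ln\frac\rho{\sqrt\Gamma}+O(s^2).\tag{5.7}$$
By (5.6), optimizing over $u^2$ changes the maximum only by $O(s^2)$. Maximizing over the direction of $\boldsymbol\sigma$, we find that the edge $\theta_s$ satisfies
$$\mathcal K_0+sV=O(s^2),\qquad V^2=\rho^2+4\Gamma p^2(1+p^2)\cot^2\theta\left(\frac{2+a\sin^2\theta}{2-a\sin^2\theta}\right)^2.\tag{5.8}$$
This completes (ii). Since $V>0$, a small spin always widens the belt.

For $e=1$ we have $\mathcal K_0=2a-4\cot^2\theta$. At its zero, $\rho^2=2a$, $p^2=2/a$ and $\Gamma(1+p^2)=4$. Thus $V^2=2a+16(1+a)^2$, which gives (1.3). For Kerr the belt is
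$$\cot^2\theta\le\frac12+\frac{\sqrt{66}}4\,s+O(s^2),\tag{5.9}$$
and at $s=0$ this is the result of [3].

### 5.4 Nearly extremal black holes

Fix one of the extremal critical states just constructed, at a radius where $(**)$ applies. Toward the past its orbit has $x\to\infty$ and $D\to\infty$. Continue the state to small $\epsilon>0$ as in Section 5.3.

By continuous dependence and $(*)$, the new orbit came from infinity. By $(**)$, it descends to $x\asymp\epsilon$, where $X\asymp\epsilon$. A collision there with the partner of Section 5.1 has $\gamma_{12}\asymp1/\epsilon$. This proves (iii) and completes the proof of Theorem 3. $\square$

Thus $\sup E_{cm}\asymp(r_+-r_-)^{-1/2}$. For Kerr, the exponent of [2] is unchanged by inclination and precession.

### 5.5 Critical spin

The critical spin (1.1) lies above $s_*$, so we examine it separately in the equatorial aligned sector where it was found. In this subsection $s$ is signed and of any size, $0\le a\le1-b$, and $\Sigma=r(r+2b)$. Components refer to the orthonormal frame $\mathbf e_i$ read off from (2.1).

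**Theorem 4.** *If $u$ diverges along an equatorial aligned orbit as $r\to r_0>r_+$, then $v$ becomes spacelike before $r_0$ is reached.*

*Proof.* Put $Y=\sqrt\Delta\,u^0+au^3$ and $q=sr^2\Sigma^{-3/2}$. The charges (3.3) are
$$\sqrt\Sigma\,e=Y+qu^3,\qquad j-ae=\frac{s(r+b)}\Sigma Y+\sqrt\Sigma\,u^3.\tag{5.10}$$
The determinant of this system is $Z/\Sigma^{5/2}$, where $Z=\Sigma^3-r^2(r+b)s^2$ is the denominator found in [8]. A divergence therefore requires $Z(r_0)=0$, which means $q^2=r^2/(r+b)$. It also requires $|u^3|\to\infty$. Hence $Y/u^3\to-q$, and $u/u^3$ stays bounded.

In this sector (3.2) reduces to $v^a\propto u^a-s^2G^a{}_bu^b$, where $G$ is the Einstein tensor of the totally geodesic equatorial plane. With $t'=t-a\phi$, the metric of that plane is
$$-\frac\Delta\Sigma dt'^2+\frac\Sigma\Delta dr^2+\Sigma\left(d\phi-\frac a\Sigma dt'\right)^2.$$
The independent nonzero components of $G$ are given by
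$$\Sigma^3G^1{}_1=r^2(r+b),\quad\Sigma^3G^0{}_0=r^2(r+b)-b^2\Delta,\quad\Sigma^3G^3{}_3=a^2b^2-2r^3,\quad\Sigma^3G^0{}_3=-ab^2\sqrt\Delta.$$
It follows that
$$v\propto Zu+s^2\left[r^2(3r+b)u^3\,\mathbf e_3+b^2Y\big(\sqrt\Delta\,\mathbf e_0-a\,\mathbf e_3\big)\right].\tag{5.11}$$
After division by $s^2u^3$, this tends to
$$\hat v=\big[r^2(3r+b)+ab^2q\big]\mathbf e_3-b^2q\sqrt\Delta\,\mathbf e_0.$$
Outside the horizon $\sqrt\Delta\le r-(1-b)\le r-a$. Moreover $b^2|q|\le b^{3/2}r$. Therefore
$$|\hat v^3|-|\hat v^0|\ge r^2(3r+b)-b^2|q|\big(a+\sqrt\Delta\big)\ge r^2\big(3r+b-b^{3/2}\big)>0,$$
since $b<1$. The limiting direction is strictly spacelike. $\square$

## 6 Conclusion

We have extended the BSW effect for spinning particles from equatorial aligned motion to arbitrary orbits and spin directions. For causal worldlines with $s<s_*$, the law (4.1) and the restriction to the belt hold for every black hole with the throat (2.4). For Kerr–Sen and small spin, particles from infinity realize the divergence on the whole belt, which is wider than the geodesic one. Near extremality their largest collision energy is of order $(r_+-r_-)^{-1/2}$. The critical-spin divergence of [8], excluded on the horizon in [9], is now excluded outside it as well.

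Several questions remain open. The threshold $s_*$ is explicit, but we do not know whether it is optimal, and non-equatorial motion with $s\ge s_*$ is not covered. We have not computed the constants in (4.1) or the bound $s_0$ in Theorem 3. All results concern pole–dipole test particles, so higher multipoles and backreaction are not included.
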